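\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\chcf}{\mathit{ch}_{\mathrm{cf}}}
\newcommand{\chum}{\mathit{ch}_{\mathrm{um}}}
\newcommand{\chon}{\mathit{ch}_{\mathrm{on}}}
\newcommand{\card}[1]{\lvert #1\rvert}

\begin{document}

\title{The potential to look ahead:\\ offline and online list coloring of graphs\\ and geometric hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online list coloring the colors are revealed one at a time, and each color class must be fixed before the next color is seen. The potential method of Cheilaris, Smorodinsky and Sulovsk\'y for list coloring geometric hypergraphs works in this way. We give a potential method that reads all the lists in advance and needs a much weaker hypothesis.

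Our main result is that looking ahead can save an unbounded factor: there are $k$-choosable graphs whose online choice number (paint number) is $\Omega(k\log k)$. This answers a question asked by Zhu in 2009. The same method shows that any $n$ axis-parallel rectangles have a conflict-free coloring from lists of size $O(\log n)$, which settles the open problem of Cheilaris, Smorodinsky and Sulovsk\'y in a stronger form. Finally, for rectangles, discs and pseudo-discs we show that lists of size $O(\log\Delta)$ suffice if every region meets at most $\Delta$ others. This closes the gap left by Alon and Smorodinsky for shallow discs. All these geometric bounds are asymptotically tight.
\end{abstract}

\section{Introduction and preliminaries}

We begin with the notions of coloring that we compare. All hypergraphs are finite and their hyperedges are nonempty. A graph is a hypergraph whose hyperedges have two vertices.

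\begin{definition}
A coloring of the vertices of a hypergraph $H=(V,\E)$ by positive integers is
\begin{itemize}
\item \emph{proper} if no hyperedge with two or more vertices is monochromatic;
\item \emph{conflict-free} (cf) if in each hyperedge some color appears exactly once;
\item \emph{unique-maximum} (um) if in each hyperedge the largest color appears exactly once.
\end{itemize}
Given lists $\{L_v\}_{v\in V}$, a coloring is \emph{from the lists} if each $v$ receives a color in $L_v$. We call $H$ \emph{$k$-choosable} if it has a proper coloring from any lists of size $k$. The least such $k$ is the \emph{choice number} $\ch(H)$. The numbers $\chcf(H)$ and $\chum(H)$ are defined in the same way for the other two kinds of coloring.
\end{definition}

We have $\chi(H)\le\ch(H)\le\chcf(H)\le\chum(H)$, where $\chi$ is the chromatic number. For graphs the last three numbers coincide.

\begin{definition}
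For $X\subseteq V$, the \emph{induced sub-hypergraph} $H[X]$ has vertex set $X$, and its hyperedges are the nonempty sets $S\cap X$ with $S\in\E$. A set $U\subseteq X$ is \emph{independent} in $H[X]$ if it contains no hyperedge of $H[X]$ with two or more vertices. The \emph{Delaunay graph} of a hypergraph consists of its hyperedges of size two.
\end{definition}

\paragraph{Online list coloring.}
The choice number goes back to Vizing \cite{Vizing} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. Schauz \cite{Schauz} and Zhu \cite{Zhu} introduced its online version.

\begin{definition}
Two players, Lister and Painter, play on a graph $G$. In every round Lister \emph{offers} a nonempty set of uncolored vertices, and Painter colors an independent subset of it with a new color. The \emph{online choice number}, or paint number, $\chon(G)$ is the least $k$ for which Painter can ensure that every vertex is colored by the end of the $k$-th round in which it is offered.
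\end{definition}

Lister may fix lists in advance and offer, for one color after another, the uncolored vertices whose lists contain that color. Hence $\ch(G)\le\chon(G)$. Many classical upper bounds on the choice number also hold online, such as the bound $5$ for planar graphs \cite{Schauz}, and the two parameters have been hard to separate. Zhu \cite{Zhu} proved that $\chon(G)\le\chi(G)\ln n+1$ for graphs with $n$ vertices. He asked whether the difference between $\chon$ and $\ch$, and even their ratio, can be arbitrarily large. Duraj, Gutowski and Kozik \cite{DGK} showed that the difference is $\Theta(\log\log n)$ for $K_{n,n}$. For these graphs the ratio tends to $1$, and to the best of our knowledge the question about the ratio has remained open.

\paragraph{Geometric hypergraphs.}
A finite family $\R$ of closed planar regions defines a hypergraph $H(\R)$ on the vertex set $\R$. Each point covered by $\R$ gives a hyperedge, namely the set of regions containing it. Conflict-free colorings of these hypergraphs were introduced in \cite{ELRS} as a model of frequency assignment; see the survey \cite{survey}.

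For $n$ discs, $O(\log n)$ colors suffice and are sometimes needed \cite{ELRS}. Alon and Smorodinsky \cite{AS} showed that $O(\log^3\Delta)$ colors suffice if each disc meets at most $\Delta$ others. As far as we know, the best previous bounds for such \emph{shallow} discs are $O(\log^2\Delta)$ and $\Omega(\log\Delta)$; see \cite{survey}. For $n$ axis-parallel rectangles the largest possible chromatic number is $\Theta(\log n)$ \cite{Sm07,PT}, and the published upper bound for conflict-free coloring is $O(\log^2n)$ \cite{HS,survey}.

\paragraph{The potential method.}
Cheilaris, Smorodinsky and Sulovsk\'y \cite{CSS} began the study of the list versions of these problems. Their potential method gives the following bound.

\begin{fact}[\cite{CSS}]\label{fact:CSS}
Let $H$ have $n$ vertices, and let $\chi(H[X])\le k$ for every $X$, where $k\ge2$. Then $\chum(H)\le\log_{k/(k-1)}n+1$. In particular, $\chum(H(\R))=O(\log n)$ for a family $\R$ of $n\ge2$ discs or pseudo-discs.
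\end{fact}

For rectangles this gives $O(\log^2n)$. The open problem stated in \cite{CSS} is whether lists of size $O(\log n)$ suffice for a \emph{proper} coloring of rectangles.

The algorithm of \cite{CSS} treats the colors one by one, and all it needs to know about later colors is how many of them each list contains. On graphs it is therefore a strategy for Painter. This suggests that one should try to profit from knowing the lists, and doing so resolves both the rectangle problem and Zhu's question.

\paragraph{Our results.}
In Section~\ref{sec:potential} we present a potential method that chooses the order in which the colors are used (Theorem~\ref{thm:potential}). Its only hypothesis is that, for \emph{one} weighting of the vertices, every induced sub-hypergraph has a heavy independent set. In Section~\ref{sec:online} we use it to prove our main result.

\begin{theorem}\label{thm:ratio}
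For every sufficiently large integer $d$ there is a graph $G_d$ with $n=d2^d$ vertices such that
\[
\ch(G_d)\le 264\,d
\qquad\text{and}\qquad
\chon(G_d)\ge\Bigl(\frac1{40}-o(1)\Bigr)\,d\ln d .
\]
Hence there are $k$-choosable graphs with online choice number $\Omega(k\log k)$, and the ratio $\chon/\ch$ can be $\Omega(\log\log n)$.
\end{theorem}

In Section~\ref{sec:rect} we answer the question of \cite{CSS} affirmatively, even for conflict-free colorings.

\begin{theorem}\label{thm:rect}
Every family $\R$ of $n\ge2$ axis-parallel rectangles satisfies
$\ch(H(\R))\le\chcf(H(\R))=O(\log n)$.
\end{theorem}

In Section~\ref{sec:local} we give a general reduction that replaces the number of regions by a polynomial in the number of neighbors of a region. It yields the following bounds, which are tight even without lists.

\begin{theorem}\label{thm:shallow}
Let $\R$ be a finite family of regions, each of which meets at most $\Delta\ge2$ others.

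(i) If $\R$ consists of discs, or of pseudo-discs in general position, then $\chum(H(\R))=O(\log\Delta)$.

(ii) If $\R$ consists of axis-parallel rectangles, then $\chcf(H(\R))=O(\log\Delta)$.
\end{theorem}

\section{A potential method that looks ahead}\label{sec:potential}

For a function $w$ on $V$ and a set $X\subseteq V$, we write $w(X)=\sum_{v\in X}w(v)$.

\begin{definition}
Let $0<\alpha\le1$. A positive function $w$ on $V$ is an \emph{$\alpha$-weighting} of $H$ if for every $X\subseteq V$ there is an independent set $U$ of $H[X]$ with $w(U)\ge\alpha\,w(X)$. The \emph{spread} of $w$ is $Q=w(V)/\min_{v}w(v)$.
\end{definition}

Note that $Q\ge\card V$. Under the hypothesis of Fact~\ref{fact:CSS}, every positive function is a $\frac1k$-weighting. Having a single good weighting is a much weaker property. For example, the weights $1,2,4,\dots,2^{n-1}$ form a $\frac12$-weighting of the complete graph $K_n$.

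In \cite{CSS} the weight of a vertex is multiplied by a constant whenever the vertex loses a color. The lists thus dictate the weights, and heavy independent sets must exist for whichever weights arise. We keep the weights fixed. To make this possible, we spend the colors in batches, chosen so that no list is used up too quickly. A batch must also meet the lists of at least half of the uncolored vertices, counted by weight. We therefore follow two potentials: the uncolored weight, which should fall quickly, and an exponential measure of the colors lost, which should grow slowly.

Random divisions of the set of colors are a standard tool \cite{ERT,Alon92,CSS}. The closest earlier result we know is due to Norin and Postle \cite{NP}. For graphs and constant $w$ they bound the choice number by $O(\alpha^{-1}\log^2(\alpha n))$ when $\alpha n\ge2$.

\begin{algorithm}[htb]
\caption{Conflict-free coloring of $H$ from lists, given an $\alpha$-weighting $w$}
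\label{alg:batch}
\begin{algorithmic}
\WHILE{some vertex is uncolored}
\STATE choose a batch $B$ of colors, disjoint from all earlier batches
\STATE let each uncolored $v$ with $L_v\cap B\neq\emptyset$ request one color of $L_v\cap B$
\FOR{$c\in B$}
\STATE $X_c\gets$ the set of vertices that request $c$
\STATE $U_c\gets$ an independent set of $H[X_c]$ with $w(U_c)\ge\alpha\,w(X_c)$
\STATE give color $c$ to the vertices of $U_c$
\ENDFOR
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The procedure is Algorithm~\ref{alg:batch}. We call an iteration of its outer loop a \emph{phase}. Its correctness follows by the argument of \cite{ELRS,CSS}, however the batches are chosen.

\begin{lemma}\label{lem:correct}
If Algorithm~\ref{alg:batch} terminates, it produces a conflict-free coloring from the lists.
\end{lemma}

\begin{proof}
Let $S\in\E$. Take the last phase in which a vertex of $S$ is colored, and let $c$ be a color given to a vertex of $S$ in that phase. No vertex of $S\cap X_c$ stays uncolored after the phase, so $S\cap X_c\subseteq U_c$. Since $U_c$ is independent in $H[X_c]$, we get $\card{S\cap X_c}=1$. Color $c$ is used only on $U_c$, so it appears exactly once in $S$.
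\end{proof}

\begin{theorem}\label{thm:potential}
If $H$ has an $\alpha$-weighting of spread $Q$, then
\[
\chcf(H)\le\frac{32}{\alpha}\ln Q+16 .
\]
\end{theorem}

\begin{proof}
Let $n=\card V$ and $T=\lfloor 2\alpha^{-1}\ln Q\rfloor+1$, and let every list have exactly $16T$ colors. Note that $\log_2n\le2\ln Q<T$. We choose the batches so that the algorithm ends within $T$ phases.

Let $V_t$ be the set of uncolored vertices at the start of phase $t$. Let $a_t(v)$ be the number of colors of $L_v$ that belong to earlier batches. Put
\[
W_t=w(V_t),\qquad P_t=\sum_{v\in V_t}2^{a_t(v)} .
\]
We maintain the inequalities
\begin{equation}\label{eq:inv}
W_t\le(1-\alpha/2)^{t-1}\,w(V),\qquad P_t\le2^{7(t-1)}\,n ,
\end{equation}
which hold for $t=1$.

Suppose that they hold for some $t\le T$ and that $V_t\neq\emptyset$. Every $v\in V_t$ has $a_t(v)\le7(t-1)+\log_2n\le8T$, so at least $8T$ colors of $L_v$ are unspent. Form $B$ by taking each unspent color of $\bigcup_vL_v$ independently with probability $p=1/(4T)$. For $v\in V_t$ we have
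\[
\Pr[L_v\cap B=\emptyset]\le(1-p)^{8T}\le e^{-2},
\qquad
\mathbb E\bigl[2^{\card{L_v\cap B}}\bigr]\le(1+p)^{16T}\le e^4 .
\]
Let $M=\{v\in V_t: L_v\cap B=\emptyset\}$, and define
\[
Z=\frac{2\,w(M)}{W_t}+\frac{1}{2^7P_t}\sum_{v\in V_t}2^{a_t(v)+\card{L_v\cap B}} .
\]
Then $\mathbb E[Z]\le2e^{-2}+e^4/2^7<1$. Fix a batch $B$ with $Z<1$.

The second term of $Z$ shows that $P_{t+1}\le2^7P_t$. The first term shows that $w(M)\le W_t/2$. The sets $X_c$ partition $V_t\setminus M$, so the phase colors vertices of total weight at least $\alpha W_t/2$. This proves \eqref{eq:inv} for $t+1$.

If the algorithm runs for $T$ phases, then
\[
W_{T+1}\le e^{-\alpha T/2}\,w(V)<w(V)/Q=\min_vw(v).
\]
So no vertex is left, and Lemma~\ref{lem:correct} completes the proof.
\end{proof}

The variable $Z$ is a sum of at most $2n$ products of independent factors. A suitable batch can therefore be found by the method of conditional expectations \cite{AlonSpencer}.

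\begin{corollary}\label{cor:alg}
If $w$ is rational and the sets $U_c$ can be found in polynomial time, then the coloring in Theorem~\ref{thm:potential} can be found in deterministic polynomial time.
\end{corollary}

Theorem~\ref{thm:potential} is tight up to the constant. Consider the complete $r$-partite graph with parts of size $m\ge r\ge2$. Constant weights give $\alpha=1/r$ and $Q=rm$, and the choice number is $\Theta(r\log m)$ \cite{Alon92}.

\section{Separating the online choice number from the choice number}\label{sec:online}

The graph $G_d$ consists of $d$ levels. Two levels are joined by a random bipartite graph whose degree is exponential in the distance between them. Layered random graphs of a different shape were used in \cite{DOW} to separate weighted from unweighted independence ratios.

\begin{lemma}\label{lem:graph}
There is a graph $G_d$ whose vertex set is the disjoint union of independent sets $V_1,\dots,V_d$, each of size $N=2^d$, such that the following hold whenever $g=j-i\ge1$.
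\begin{enumerate}
\item[(a)] Every vertex of $V_i$ has at most $8^g$ neighbors in $V_j$.
\item[(b)] If $A\subseteq V_i$ and $A'\subseteq V_j$ have at least $2^{-g}N$ vertices each, then some edge joins $A$ to $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each pair $i<j$ separately. Join every vertex of $V_i$ to $2\cdot4^g\le8^g$ vertices of $V_j$, chosen uniformly and independently, with repetitions allowed. For fixed $A,A'$ as in (b), the probability that no edge joins them is at most
\[
(1-2^{-g})^{2\cdot4^g\cdot2^{-g}N}\le e^{-2N}.
\]
There are at most $4^N$ pairs $(A,A')$, and $4^Ne^{-2N}<1$.
\end{proof}

Property (a) gives the upper bound in Theorem~\ref{thm:ratio}.

\begin{lemma}\label{lem:offline}
$\ch(G_d)\le264\,d$.
\end{lemma}

\begin{proof}
Give the vertices of $V_i$ weight $24^{-i}$. For a vertex set $X$, let $Y$ consist of the vertices of $X$ that have a neighbor in $X$ on a level of smaller index. Every edge inside $X$ has an endpoint in $Y$, so $X\setminus Y$ is independent. By (a),
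\[
w(Y)\le\sum_{v\in X}\sum_{g\ge1}8^g\,24^{-g}\,w(v)=\frac{w(X)}2 .
\]
Thus $w$ is a $\frac12$-weighting. Its spread is $N\sum_{i=1}^d24^{d-i}\le48^d$. Theorem~\ref{thm:potential} gives $\ch(G_d)\le64\,d\ln48+16\le264\,d$.
\end{proof}

We now describe Lister's plan informally. He keeps a set of uncolored vertices on each level and offers only half of it at a time, as in the chip games of \cite{AD,DGK}. So Painter can never color a whole set in one round. When these sets have density about $2^{-s}$, property (b) lets Painter make substantial progress on only about $s$ levels in a round. She therefore needs $\Omega(d)$ rounds to bring all the densities down to $2^{-2s}$. This happens for $\Omega(\log d)$ successive doublings of $s$. Lister uses his knowledge of Painter's moves to withhold the levels that have become much sparser than the others.

\begin{lemma}\label{lem:online}
For all sufficiently large $d$,
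\[
\chon(G_d)>\frac d{40}\,\ln\frac{d}{8(\log_2d+1)} .
\]
\end{lemma}

\begin{proof}
For every level $i$, Lister maintains a nonempty set $A_i\subseteq V_i$ of uncolored vertices and a \emph{score} $\sigma_i$, such that every vertex of $A_i$ has been offered at least $\sigma_i$ times. Initially $A_i=V_i$ and $\sigma_i=0$. Define
\[
h_i=\log_2\frac N{\card{A_i}},\qquad
\bar h=\frac1d\sum_{i=1}^dh_i,\qquad
z=2\bar h+\log_2d+1 .
\]
As long as $z\le d/8$, Lister performs the following \emph{step}, which takes two rounds. In its description and analysis, $A_i$, $h_i$, $\bar h$ and $z$ denote the values at the start of the step.

Call level $i$ \emph{active} if $h_i\le2\bar h$. Since all $h_i$ are nonnegative, at least $d/2$ levels are active. An active level satisfies
\begin{equation}\label{eq:active}
\card{A_i}\ge2^{-2\bar h}N=d\,2^{-(z-1)}N\ge2 .
\end{equation}
Split its set $A_i$ into two parts $A_i'$ and $A_i''$, each of size at least $\card{A_i}/3$. We say that an active level $i$ is \emph{hit} in a round if Painter colors at least $\card{A_i}/d$ of its vertices in that round.

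In the first round Lister offers the union of the sets $A_i'$ over all active levels. In the second round he offers the union of the sets $A_i''$ over the active levels that were not hit in the first. He then updates each active level as follows.
\begin{itemize}
\item If it was hit in the first round, he replaces $A_i$ by $A_i''$.
\item If it was hit in the second round, he replaces $A_i$ by the uncolored part of $A_i'$.
\item If it was not hit, he replaces $A_i$ by its uncolored part and increases $\sigma_i$ by one.
\end{itemize}
Inactive levels do not change. In every case the new set consists of uncolored vertices that have been offered at least $\sigma_i$ times.

We claim that fewer than $z$ levels are hit in each round. By \eqref{eq:active}, Painter colors at least $2^{-(z-1)}N$ vertices of every level that she hits. The set she colors in one round is independent. By (b), any two levels $i,j$ hit in that round therefore satisfy $\lvert i-j\rvert<z-1$, and the claim follows. In particular the second offer is nonempty, and the step increases at least $d/2-2z\ge d/4$ scores.

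Next we bound the growth of $z$. We may assume $d\ge12$, so that $z\ge4$. A level that is hit keeps at least $(\frac13-\frac1d)\card{A_i}\ge\card{A_i}/4$ vertices, so its $h_i$ grows by at most $2$. Any other level keeps at least $(1-\frac2d)\card{A_i}$ vertices, so its $h_i$ grows by at most $-\log_2(1-\frac2d)\le\frac4d$. Hence all the sets stay nonempty, and $\sum_ih_i$ grows by at most $4z+4\le5z$. The step thus multiplies $z$ by at most $1+10/d\le e^{10/d}$.

Initially $z=\log_2d+1$. Consequently Lister can perform at least
\[
\tau=\frac d{10}\,\ln\frac d{8(\log_2d+1)}
\]
steps. After these steps the sum of the scores is at least $\tau d/4$, so $\sigma_i\ge\tau/4$ for some $i$. The vertices of the nonempty set $A_i$ have then been offered at least $\tau/4$ times and are still uncolored. Hence $\chon(G_d)>\tau/4$.
\end{proof}

Lemmas~\ref{lem:offline} and~\ref{lem:online} prove Theorem~\ref{thm:ratio}; for a given large $k$, take $d=\lfloor k/264\rfloor$. They also show that Theorem~\ref{thm:potential} has no online version, whatever constants are allowed.

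\section{Axis-parallel rectangles}\label{sec:rect}

Rectangles have a level structure resembling that of $G_d$, in which the level records the aspect ratio. Rectangles of similar shape have a sparse Delaunay graph, and the density can grow only exponentially with the difference of the levels. We first show that this kind of sparsity gives a good weighting. The proof adds the discarding step of Lemma~\ref{lem:offline} to the degeneracy ordering of \cite{Sm07}.

\begin{lemma}\label{lem:graded}
Let $c$ be a positive integer, and let each vertex $v$ of $H$ have a level $\ell(v)\in\{0,\dots,d\}$. Suppose that for every $j\le d$ and every set $X$ of vertices of level at most $j$, the Delaunay graph of $H[X]$ has at most
\[
c\sum_{v\in X}2^{\,j-\ell(v)}
\]
edges. Then $w(v)=6^{-\ell(v)}$ is a $\frac1{8c+2}$-weighting of $H$.
\end{lemma}

\begin{proof}
Fix $X\subseteq V$. Let $X_{<j}$ be the set of its vertices of level less than $j$, and put $b_j=\sum_{v\in X_{<j}}2^{j-\ell(v)}$. We order $X$ by increasing level, and we arrange each level $j$ from back to front as follows.

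Let $Y$ be the set of vertices of $X$ on level $j$ that have not been placed yet. Suppose that $Y\neq\emptyset$ and $\card Y\ge b_j$. The Delaunay graph of $H[X_{<j}\cup Y]$ has at most $c(b_j+\card Y)\le2c\card Y$ edges, so some $y\in Y$ has degree at most $4c$ in it. Place $y$ after all other vertices of $Y$, call it \emph{good}, and repeat. Once $\card Y<b_j$, place the rest of $Y$ at the front of the level in any order, and call these vertices \emph{bad}.

The total weight of the bad vertices is at most
\[
\sum_j6^{-j}b_j\le\sum_{v\in X}6^{-\ell(v)}\sum_{g\ge1}3^{-g}=\frac{w(X)}2 .
\]
For a good vertex $y$, let $\Gamma(y)$ be its set of neighbors in the Delaunay graph of the sub-hypergraph induced by $y$ and all earlier vertices of $X$. By construction $\card{\Gamma(y)}\le4c$. Going from front to back, divide the good vertices greedily into $4c+1$ classes so that no $y$ shares its class with a vertex of $\Gamma(y)$.

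Each class is independent in $H[X]$. Indeed, suppose that a class contains $S\cap X$, where $S\in\E$ and $\card{S\cap X}\ge2$. If $x$ and $y$ are the first and second vertices of $S\cap X$, then $x\in\Gamma(y)$, a contradiction. The heaviest class has weight at least $w(X)/(8c+2)$.
\end{proof}

We need one geometric fact. Recall that Jordan regions are \emph{pseudo-discs} if any two of their boundaries meet at most twice.

\begin{fact}[\cite{KLPS,Sm07}]\label{fact:squares}
There is an integer $c_0$ such that, for every family $\mathcal S$ of $m$ closed axis-parallel squares, the Delaunay graph of $H(\mathcal S)$ has at most $c_0m$ edges.
\end{fact}

To derive this form from the references, fix a witness point for every Delaunay edge and enlarge the squares slightly and generically. No edge is lost, and the squares become pseudo-discs. Their union complexity is linear \cite{KLPS}, so the Delaunay graph has a vertex of bounded degree \cite{Sm07}. Deleting this square destroys no edge between the others, and induction applies.

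\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Fix a witness point for every hyperedge. Enlarge the rectangles slightly, so that no rectangle gains a witness and the $2n$ side coordinates on each axis become distinct. This can only add hyperedges. By applying an increasing homeomorphism to each axis, we may assume that these coordinates are $1,\dots,2n$. Put $h=\lceil\log_2(2n)\rceil$ and
\[
\ell(r)=h+\Bigl\lfloor\log_2\frac{\operatorname{width}(r)}{\operatorname{height}(r)}\Bigr\rfloor\in\{0,\dots,2h\}.
\]
We verify the hypothesis of Lemma~\ref{lem:graded} with $c=8c_0$.

Let $X$ be a set of rectangles of level at most $j$. Divide all $x$-coordinates by $2^{j-h+1}$, which does not change the hypergraph. The ratio $a$ of the height of a rectangle $r\in X$ to its width now satisfies $1<a\le2^{j-\ell(r)+1}$. We write $r$ as the union of $\lceil a\rceil\le2^{j-\ell(r)+1}$ squares of the same width as $r$: stack $\lceil a\rceil-1$ of them from the bottom, and align the last one with the top. Number them from bottom to top. The odd-numbered squares of $r$ are pairwise disjoint, and so are the even-numbered ones.

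For each $r\in X$ independently, keep either its odd or its even squares, with equal probability. Let $\{r,r'\}$ be a Delaunay edge of $H(X)$ with witness $p$. With probability at least $\frac14$, both $r$ and $r'$ keep a square containing $p$. In that case $p$ lies in exactly two kept squares, and these form a Delaunay edge of the kept family. Different pairs $\{r,r'\}$ give different pairs of squares. Taking expectations and using Fact~\ref{fact:squares}, we find that the Delaunay graph of $H(X)$ has at most $4c_0\sum_{r\in X}2^{j-\ell(r)+1}$ edges, as required.

By Lemma~\ref{lem:graded}, $H(\R)$ has a $\frac1{64c_0+2}$-weighting of spread at most $n\,6^{2h}=n^{O(1)}$. Theorem~\ref{thm:potential} gives $\chcf(H(\R))=O(\log n)$.
\end{proof}

The proof of Lemma~\ref{lem:graded} is constructive, so Corollary~\ref{cor:alg} finds the coloring in deterministic polynomial time. The bound is tight for both $\ch$ and $\chcf$, since $\chi(H(\R))$ can be $\Omega(\log n)$ \cite{PT}.

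\section{Regions with few neighbors}\label{sec:local}

Two vertices of a hypergraph are \emph{neighbors} if some hyperedge contains both. Let $N[v]$ consist of $v$ and its neighbors. In $H(\R)$, two regions are neighbors exactly when they intersect.

We cut the hypergraph into small clusters so that each vertex sees only four of them. We then thin out the lists so that the clusters can be colored independently. The first step uses layering in the manner of Baker \cite{Baker}, as is usual for clustered colorings of graphs of bounded degree; see \cite{ADOV,DEMWW}. The geometry enters through the following notion.

\begin{definition}
Let $b\ge2$ be an integer. A \emph{planar $b$-model} of $H=(V,\E)$ is a planar graph $F$ together with nonempty vertex sets $\{B_v\}_{v\in V}$ of $F$ such that
\begin{itemize}
\item each $B_v$ induces a connected subgraph of $F$ and has at most $b$ vertices;
\item each vertex of $F$ lies in at most $b$ of the sets $B_v$;
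\item $B_u\cap B_v\neq\emptyset$ whenever $N[u]\cap N[v]\neq\emptyset$.
\end{itemize}
\end{definition}

\begin{fact}\label{fact:tw}
(i) \cite{RS} A planar graph of radius $\rho$ has treewidth at most $3\rho+1$.

(ii) \cite{ADOV} Let $t$ and $D$ be positive integers. A graph of treewidth at most $t$ and maximum degree at most $D$ has a vertex coloring with two colors in which every monochromatic component has at most $24tD$ vertices.
\end{fact}

\begin{lemma}\label{lem:clusters}
If $H$ has a planar $b$-model, then $\card{N[v]}\le b^2$ for every $v$. Moreover, $V$ can be partitioned into clusters of at most $168b^4$ vertices so that every set $N[v]$ meets at most four clusters.
\end{lemma}

\begin{proof}
Let $G$ be the intersection graph of the sets $B_v$. Its maximum degree is less than $b^2$, and every $N[v]$ is a clique of $G$. This gives the first assertion.

Run a breadth-first search in each component of $F$, and let $\lambda(v)$ be the least depth of a vertex of $B_v$. All depths in $B_v$ lie between $\lambda(v)$ and $\lambda(v)+b-1$. Put $V_j=\{v:\lfloor\lambda(v)/b\rfloor=j\}$. An edge of $G$ either lies inside one set $V_j$ or joins two consecutive ones.

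The sets $B_v$ with $v\in V_j$ lie in the subgraph $F_j$ of $F$ induced by the depths $jb,\dots,(j+2)b-1$. In each component of $F$, delete the deeper vertices and contract the shallower ones into the root. This gives a planar graph of radius at most $2b$. By Fact~\ref{fact:tw}(i), $F_j$ has a tree decomposition with bags of size at most $6b+2$. Replace each bag by the set of all $v\in V_j$ for which $B_v$ meets the bag. Since the sets $B_v$ are connected, we obtain a tree decomposition of $G[V_j]$ with bags of size at most $(6b+2)b\le7b^2$.

By Fact~\ref{fact:tw}(ii), $G[V_j]$ has a coloring with two colors whose monochromatic components have at most $168b^4$ vertices. Use one pair of colors for even $j$ and another pair for odd $j$. Let the clusters be the monochromatic components of $G$; each of them lies inside one $V_j$. A clique of $G$ meets at most one cluster of each of the four colors.
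\end{proof}

\begin{theorem}\label{thm:local}
Suppose that $H$ has a planar $b$-model and that $\chcf(H[X])\le k$ whenever $\card X\le168b^4$. Then $\chcf(H)\le32k+O(\log b)$. The same statement holds with $\chum$ in place of $\chcf$.
\end{theorem}

\begin{proof}
Take the clusters of Lemma~\ref{lem:clusters}, and let every list have
\[
L=32k+\lceil128\ln(672\,e\,b^6)\rceil
\]
colors. Declare each pair $(X,c)$ of a cluster and a color \emph{open} with probability $\frac12$, independently. A vertex $v$ in cluster $X$ \emph{keeps} a color $c\in L_v$ if $(X,c)$ is open and $(X',c)$ is not open for any other cluster $X'$ that meets $N[v]$. Neighbors in different clusters never keep a common color.

A vertex keeps each of its colors with probability at least $\frac1{16}$, independently for different colors. By the Chernoff bound, it keeps fewer than $L/32$ colors with probability at most $e^{-L/128}$. For a vertex $v$, this bad event is determined by the choices made for the at most four clusters that meet $N[v]$. Each cluster meets $N[u]$ for at most $168b^6$ vertices $u$. So each bad event is mutually independent of all but at most $672b^6-1$ of the others. Since $e\cdot e^{-L/128}\cdot672b^6\le1$, the Lov\'asz local lemma \cite{AlonSpencer} gives an outcome in which every vertex keeps at least $L/32\ge k$ colors.

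For every cluster $X$, color $H[X]$ from the kept lists. Let $S\in\E$. Vertices of $S$ in different clusters get different colors, so a color that is unique in some $S\cap X$ is unique in $S$. This proves the conflict-free case. In the unique-maximum case, apply the same observation to the cluster in which the largest color of $S$ appears.
\end{proof}

Jordan regions are in \emph{general position} if their boundaries meet in finitely many points, cross at each of these points, and no three boundaries share a point.

\begin{lemma}\label{lem:model}
Let $\R$ be a finite family of Jordan regions in general position. Suppose that any two boundaries cross at most $s\ge1$ times and that each region meets at most $\Delta\ge2$ others. Then $H(\R)$ has a planar $b$-model with $b=s(\Delta+1)^3$.
\end{lemma}

\begin{proof}
Put $D=\Delta+1$. Let $F$ be the planar dual of the arrangement of the boundaries. Its vertices are the faces, and two faces are adjacent if they share an arc. The faces inside a region $r$ induce a connected subgraph of $F$. They are also faces of the arrangement formed by the at most $D$ regions of $N[r]$. By Euler's formula there are at most $s\binom D2+D+1\le sD^2$ of them.

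Let $B_r$ be the set of faces that lie in some region of $N[r]$, so that $\card{B_r}\le sD^3$. Intersecting regions share a face, and hence $B_r$ is connected. A face lies in at most $D$ regions, and hence in at most $D^2\le b$ of the sets $B_r$. Finally, if a region belongs to both $N[r]$ and $N[r']$, then its faces belong to both $B_r$ and $B_{r'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shallow}]
Discs and rectangles can be brought into general position by a slight enlargement that loses no hyperedge and creates no new intersecting pair. Lemma~\ref{lem:model} then applies, with $s=2$ for discs and pseudo-discs and $s=4$ for rectangles. A subfamily of at most $168b^4=\Delta^{O(1)}$ regions has $\chum=O(\log\Delta)$ in case (i), by Fact~\ref{fact:CSS}. It has $\chcf=O(\log\Delta)$ in case (ii), by Theorem~\ref{thm:rect}. Now apply Theorem~\ref{thm:local}.
\end{proof}

\begin{remark}
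Both parts of Theorem~\ref{thm:shallow} are tight. Take $\Delta+1$ unit discs with centers on a short segment, or $\Delta+1$ unit squares with centers on a short diagonal segment. Every set of consecutive regions is a hyperedge, so a conflict-free coloring needs more than $\log_2(\Delta+1)$ colors \cite{ELRS}. For rectangles the bound is tight even for proper list coloring. Indeed, $\Delta$ disjoint horizontal bars crossing $\Delta$ disjoint vertical bars realize $K_{\Delta,\Delta}$, whose choice number is $\Theta(\log\Delta)$ \cite{ERT}.
\end{remark}

\section{Open problems}

\begin{itemize}
\item How large can $\chon(G)/\ch(G)$ be for a graph with $n$ vertices? By Theorem~\ref{thm:ratio} and Zhu's bound, the answer lies between $\Omega(\log\log n)$ and $O(\log n)$. Is $\chon$ bounded by a polynomial in $\ch$?

\item Is $\chum(H(\R))=O(\log n)$ for every family of $n$ axis-parallel rectangles? Algorithm~\ref{alg:batch} chooses its own order of the colors, so it does not improve the bound $O(\log^2n)$ that follows from \cite{CSS}.
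\end{itemize}

\end{document}
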